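\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_g}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\paragraph{\bf #1}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}

\title[Hyperbolic surfaces with one branch point and fixed holonomy]{Topology of the space of hyperbolic surfaces with one branch point and fixed holonomy}
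\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be a representation of a closed surface group of genus $g\geq 2$ into $\PSL(2,\R)$ with Euler number $2g-3$. We show that the branched hyperbolic structures with holonomy $\rho$ form a connected space, biholomorphic to the unit disk. This answers a connectivity question of Faraco and Maret for surfaces with one simple branch point, and therefore for all branched hyperbolic surfaces of genus $2$. It follows that the holonomy map is a disk bundle, and that the isomonodromic foliation of $\cM_{g,1}$ has the same invariant sets as the mapping class group action on a component of the character variety. The proof rests on a gradient inequality for the energy of harmonic maps that holds up to the boundary of moduli space, away from collapsing handles.
\end{abstract}

\maketitle

\section{Introduction}

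Let $S$ be a closed oriented surface of genus $g\geq 2$, with Teichm\"uller space $\cT$ and mapping class group $\Mod_g$. A branched hyperbolic structure on $S$ is an isotopy class of hyperbolic cone metrics whose cone angles are multiples of $2\pi$. Let $\cB$ be the space of these structures with a single cone point, of angle $4\pi$. Recording the conformal structure and the cone point identifies $\cB$ with the universal curve over $\cT$ \cite{Hei}, so $\cB/\Mod_g=\cM_{g,1}$. The cone point can be moved without changing the holonomy, and these motions sweep out the leaves of the isomonodromic foliation.

The purpose of this paper is to show that the holonomy determines the leaf, and that every leaf in $\cB$ is a disk.

\head{Holonomy.} The Euler number of a representation $\rho:\pi_1(S)\to\PSL(2,\R)$ is
\[
\eu(\rho)=\frac1{2\pi}\int_S f^*\omega ,
\]
where $\omega$ is the area form of the hyperbolic plane $\HH$ and $f:\widetilde S\to\HH$ is any smooth $\rho$-equivariant map. A structure with $k$ branch points, counted with multiplicity, has holonomy of Euler number $2g-2-k>0$. The conjugacy classes of representations with Euler number $2g-3$ form a connected manifold $\cX$ of dimension $6g-6$ \cite{Gol1}, and we write
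\[
\hol:\cB\to\cX,\qquad \cB(\rho)=\hol^{-1}([\rho]).
\]
The holonomy and the developed position of the branch point together give local coordinates on $\cB$. In these coordinates $\hol$ is a submersion, and $\cB(\rho)$ is a Riemann surface whose components are the isomonodromic leaves. See \cite{Tan}, the appendix of \cite{CDF1}, and Section 2 of \cite{FM}.

\head{Main results: topology and dynamics.} Faraco and Maret ask whether the branched hyperbolic structures with a given holonomy form a connected set \cite[Question 1.4]{FM}. For one branch point, the best general result is the recent theorem of Deroin and Tholozan that $\cB(\rho)$ is never empty \cite{DT}. Our main result determines this space, with no genericity assumption on $\rho$.

\begin{thm}\label{thm:disk}
Fix $g\geq2$, and let $\rho:\pi_1(S)\to\PSL(2,\R)$ be any representation with Euler number $2g-3$. Then $\cB(\rho)$ is connected and biholomorphic to the unit disk.
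\end{thm}

In genus $2$ there is at most one branch point, and an unbranched structure is determined by its holonomy. The connectivity question is therefore settled in this genus, which is the main setting of \cite{FM}.

\begin{cor}\label{cor:genus2}
Two branched hyperbolic structures of genus $2$ with the same holonomy are related by moving the branch point.
\end{cor}

A subset of $\cM_{g,1}$ is saturated if it is a union of isomonodromic leaves. Theorem \ref{thm:disk} yields a hyperbolic counterpart of the transfer principle of Calsamiglia, Deroin and Francaviglia for holomorphic $1$-forms \cite{CDF2}.

\begin{thm}\label{thm:transfer}
The map $\hol:\cB\to\cX$ is a locally trivial bundle of open disks. It induces a bijection between $\Mod_g$-invariant subsets of $\cX$ and saturated subsets of $\cM_{g,1}$. This bijection respects closures and sets of Lebesgue measure zero.
\end{thm}

In particular, Goldman's ergodicity conjecture \cite{Gol3} for the component $\cX$ is equivalent to the ergodicity of the isomonodromic foliation of $\cM_{g,1}$. We also obtain a description of stabilizers.

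\begin{cor}\label{cor:stab}
The stabilizer in $\Mod_g$ of any $[\rho]\in\cX$ is a Fuchsian group modulo a finite normal subgroup. Each of its finite subgroups fixes a point of $\cB(\rho)$.
\end{cor}

\head{Open questions.} We do not treat structures with two or more branch points. Theorem \ref{thm:disk} cannot extend as stated, since for $g\geq3$ there are representations of Euler number $2g-4$ that are not holonomies at all \cite{Tan}.

\begin{ques}
For which $k\geq2$ is the space of structures with $k$ branch points and holonomy $\rho$ connected for almost every $\rho$?
\end{ques}

\head{Methods.} For $X\in\cT$, let $\Lam(X)$ be the antiholomorphic energy of the $\rho$-equivariant harmonic map $f$. The zero set of $\Lam$ is a copy of $\cB(\rho)$. Since $\cT$ is contractible, it is enough to push any compact subset of $\cT$ into this zero set. The difficulty is that $\Lam$ is not proper, so a descending path may leave every compact set.

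Our first step is an inequality $\sqrt\Lam\leq C\|d\Lam\|$, where the norm comes from a smooth metric on the Deligne--Mumford compactification. In Section \ref{sec:degen}, we show that the constant can only blow up when $f$ collapses a one-holed torus. The regions where this happens are far apart, so descending paths have finite length.

A path of finite length can still end at a nodal surface, by pinching a curve whose holonomy is not hyperbolic. Our second step prevents this. The derivative $\partial f$ has exactly one zero, and the Schiffer variation at that zero does not change $\Lam$ to first order. In Section \ref{sec:curves}, we show that this variation can be used to lengthen a short non-hyperbolic curve. One configuration of two parabolic curves needs a separate argument, given in Section \ref{sec:exc}. We assemble the flow in Section \ref{sec:flow}.

\head{Notes and references.} The study of holonomies of branched hyperbolic structures goes back to \cite{Tan} and \cite{Gol3}. In addition to \cite{DT}, recent existence results include those of Lin for almost every representation of nonzero Euler number \cite{Lin}, and of Faraco for discrete representations \cite{Far}. Portions of $\cB(\rho)$ are described explicitly in genus $2$ in \cite{FM}. Connectivity is known for branched projective structures with quasi-Fuchsian holonomy and at least one branch point \cite{CDF1}.

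The use of the energy to find branched structures, and its analysis along sequences tending to stable curves, appear in \cite{DT} and \cite{Lin}. In particular, Deroin and Tholozan show that along a minimizing sequence at most one component collapses, and that it has Euler characteristic $-1$. Lemma \ref{lem:collapse} is a version of their observation for arbitrary sequences of bounded energy. We do not use their existence theorem, and our argument gives another proof of it. The count of zeros of $\partial f$ is as in \cite{Hit}, and families of harmonic maps of constant energy are studied in \cite{Tos}. Deducing finite length from a gradient inequality is due to \L ojasiewicz \cite{Loj}.

\section{Harmonic maps and plumbing coordinates}\label{sec:back}

This section fixes notation for harmonic maps and for the boundary of moduli space. From now on, $\rho$ is a fixed representation with Euler number $2g-3$. A curve means an isotopy class of essential simple closed curves, and a curve is called hyperbolic if its image under $\rho$ is hyperbolic.

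\head{Harmonic maps.} We refer to \cite{DW} for background. Since $\eu(\rho)\neq0$, the representation $\rho$ is non-elementary. For each $X\in\cT$ there is then a unique $\rho$-equivariant harmonic map $f:\widetilde X\to\HH$ \cite{Cor}, \cite{Don}, and it depends smoothly on $X$. Given a conformal metric on $X$, let
\[
H=|\partial f|^2,\qquad L=|\bar\partial f|^2,\qquad J=H-L .
\]
Then $f^*\omega=J\,dA$, and the Hopf differential $\Phi$ is a holomorphic quadratic differential with $|\Phi|^2=HL$. The energy of $f$ is
\[
E=\int_X (H+L)\,dA=2\pi(2g-3)+2\Lam,\qquad\text{where }\ \Lam(X)=\int_XL\,dA .
\]
We identify real cotangent vectors to $\cT$ with holomorphic quadratic differentials. By the first variation formula, $d\Lam$ is a fixed nonzero multiple of $\Phi$.

The derivative $\partial f$ is a nonzero holomorphic section of $K_X\otimes f^*T\HH$, a line bundle on $X$ of degree $(2g-2)-(2g-3)=1$. It therefore has a single simple zero $p=p(X)$, and
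\begin{equation}\label{eq:zero}
\Phi(p)=0 .
\end{equation}
Let $g_H$ be the conformal metric with area form $H\,dA$. Away from $p$, the map $\partial f$ identifies the Levi-Civita connection of $g_H$ with the pullback of the Levi-Civita connection of $\HH$. If $K$ is the curvature of the background metric and $u=\frac12\log H$, then
\begin{equation}\label{eq:bochner}
\Delta u=J+K+2\pi\delta_p .
\end{equation}

Let $M=\Lam^{-1}(0)$. For $X\in M$, the map $f$ is holomorphic and is the developing map of a structure in $\cB(\rho)$. Conversely, developing maps are harmonic. Thus $X\mapsto(X,p(X))$ is a homeomorphism from $M$ to $\cB(\rho)$.

\head{Plumbing charts.} Each stable curve has an orbifold chart in the Deligne--Mumford compactification $\Mbar$, in which each node is replaced by a {\em neck}
\[
\{(z,w):zw=t,\ |z|\leq1,\ |w|\leq1\}.
\]
The parameters $t$ of the nodes are among the coordinates of the chart. Writing $z=e^{-s-i\theta}$ identifies the neck with the cylinder $0\leq s\leq T$, where $T=-\log|t|$. The closures of the components of the complement of the necks are the {\em pieces}. We may assume that $z$ and $w$ extend into the pieces, up to $|z|=2$ and $|w|=2$. On a neck, a holomorphic quadratic differential has the form
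\begin{equation}\label{eq:laurent}
\big(F(z)+G(w)+\kappa\big)\,(dz/z)^2,\qquad F(0)=G(0)=0,
\end{equation}
with $F,G$ holomorphic on the disk and $\kappa$ constant.

We use the following description of the cotangent bundle \cite{Mas}, \cite{HK}, \cite{Wol}. Holomorphic $1$-forms on the chart with logarithmic poles along the divisors $t=0$ correspond to holomorphic families of sections of the square of the dualizing sheaf. The residue along $t=0$ is a fixed nonzero multiple of the coefficient $\kappa$ of that neck. In particular, if the form has no pole along $t=0$, then $\kappa=O(t)$, and at $t=0$ the quadratic differential has at most simple poles at the node.

Fix a smooth Riemannian metric on the orbifold $\Mbar$, and let $\|\cdot\|$ denote the induced norms on vectors and covectors of $\cT$. Near the center of a chart, a covector $\psi$ is $O(\|\psi\|)$ on the pieces and has $\kappa=O(\|\psi\|\,|t|)$ on each neck.

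\head{Depth.} Cover $\Mbar$ by finitely many plumbing charts. A sufficiently short curve $\gamma$ is the core of a neck in each relevant chart, and the corresponding parameters $t$ differ by nonvanishing holomorphic factors. Average the functions $-\log|t|$ over the automorphism groups of the charts and with a partition of unity, and then cut off the small values. This gives smooth functions $D_\gamma:\cT\to[0,\infty)$, the {\em depths}, with the following properties.
\begin{enumerate}
\item[(D1)] If $\gamma$ is the core of a neck in a plumbing chart, then $D_\gamma+\log|t|$ extends smoothly across $t=0$.
\item[(D2)] Depth tends to infinity if and only if hyperbolic length tends to zero. Curves of positive depth on $X$ are pairwise disjoint. On $\{D_\gamma\leq B\}$, the norm $\|dD_\gamma\|$ is bounded in terms of $B$ alone.
\item[(D3)] There is $B_0>0$ such that, on any boundary stratum where $\gamma$ is not pinched, $D_\gamma$ has no critical value in $[B_0,\infty)$.
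\end{enumerate}
Property (D3) holds because $\partial D_\gamma/\partial T=1+O(|t|)$ in the chosen charts.

If $\rho(\gamma)$ has translation length $\ell$, then a neck of length $T$ around $\gamma$ carries energy at least $\ell^2T/4\pi$. Thus the depth of a hyperbolic curve is bounded in terms of $\Lam$ and a lower bound for $\ell$.

\section{Degenerations and a gradient inequality}\label{sec:degen}

We describe the function $H$ along a degenerating sequence, and use this description to bound $\Lam$ in terms of $d\Lam$.

Throughout this section, $X_n\in\cT$ is a sequence on which $\Lam$ is bounded and which converges in $\Mbar$. We work in a plumbing chart at the limit, pass to subsequences freely, and usually omit $n$ from the notation. Constants $c,C>0$ may depend on the sequence but not on $n$. Give $X_n$ the metric $|dz/z|$ on the necks, extended by conformal metrics on the pieces that converge smoothly. These metrics have uniformly bounded geometry, and $\int|K|\,dA$ is bounded.

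After shortening the necks by a bounded amount, we may assume that one of two things happens. Either $p$ lies in a fixed piece, at distance at least $1$ from the necks, or $p$ lies in a fixed neck and its distance to both ends tends to infinity.

\head{Local estimates.} Let $\varrho=\min(1,\operatorname{dist}(\cdot,p))$.

\begin{lem}\label{lem:local}
The following bounds hold uniformly in $n$.
\begin{enumerate}
\item At each point, $|df|^2$ is at most $C$ times the energy of the surrounding unit ball. The derivatives of $f$ of each order are bounded.
\item On each neck, $\int_{r\leq s\leq T-r}|J|\,dA\leq Cr^{-1/2}$ for $r\geq1$.
\item The function $u-\log\varrho$ has bounded oscillation on unit balls. At any fixed positive distance from $p$, the form $du$ is locally bounded in $C^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\HH$ has negative curvature, Bochner's formula gives $\Delta|df|^2\geq-C|df|^2$. Part (1) follows from the mean value inequality and elliptic regularity.

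On a neck, $f_\theta$ is a Jacobi field along $f$, so
\begin{equation}\label{eq:jacobi}
\tfrac12\Delta|f_\theta|^2=|\nabla f_\theta|^2+J^2 .
\end{equation}
For $R\leq T/2$, integrate against a cutoff function of $s$ that equals $1$ on $[R/2,R]$ and is supported in $[R/4,3R/2]$. We get $\int_{R/2\leq s\leq R}J^2\leq CR^{-2}$, and so $\int_{R/2\leq s\leq R}|J|\leq CR^{-1/2}$. Summing over $R=T/2,T/4,\dots$ from both ends proves (2).

For (3) we use the truncation argument of \cite{BG}. By (\ref{eq:bochner}), the measure $\Delta u$ has bounded total variation. Let $U$ be a coordinate disk of definite size, let $m$ be a median of $u$ on $U$, and let $u_\lambda$ be the truncation of $u-m$ to $[-\lambda,\lambda]$. Then
\[
\int_X|\nabla u_\lambda|^2=-\int_Xu_\lambda\,\Delta u\leq C\lambda .
\]
The Poincar\'e--Sobolev inequality gives $\int_Uu_\lambda^4\leq C\lambda^2$, so $\{|u-m|\geq\lambda\}\cap U$ has area at most $C\lambda^{-2}$. Hence $u-m$ is bounded in $L^1(U)$. After subtracting the logarithmic pole at $p$, it has bounded Laplacian, and (3) follows from interior estimates.
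\end{proof}

\head{Exponents.} For a piece $Y$, let $m_Y=\max_Y\sqrt H$. By Lemma \ref{lem:local}, $\sqrt H$ is comparable to $m_Y\varrho$ on $Y$. We may assume that each piece is either {\em large}, meaning that $m_Y\geq c$, or {\em collapsed}, meaning that $m_Y\to0$.

Let $e$ be the end $|z|=1$ of a neck, attached to the piece $Y$. Let $\nu=|1-z_p/z|$ if $p=(z_p,w_p)$ lies in this neck, and let $\nu=1$ otherwise. Let $\bar u(s)$ be the mean of $u-\log\nu$ over the circle at height $s$. Then $2\pi\bar u''=\int J\,d\theta$. By Lemma \ref{lem:local}, the derivative $\bar u'$ is bounded, and it varies by $O(r^{-1/2})$ on $[r,T-r]$. Define the {\em exponent} of $e$ by $a_e=-\lim_n\bar u'(T/2)$. For every $\eta>0$ and all large $n$, we then have
\begin{equation}\label{eq:neck}
C_\eta^{-1}|z|^{a_e+\eta}\leq\frac{\sqrt H}{m_Y\,\nu}\leq C_\eta|z|^{a_e-\eta}
\end{equation}
on the whole neck. If $e'$ is the opposite end, then $|1-w_p/w|=|1-z_p/z|\,|z/z_p|$ gives
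\begin{equation}\label{eq:sum}
a_e+a_{e'}=\begin{cases}1&\text{if $p$ lies in the neck,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $Y_r$ be the union of $Y$ with the first $r$ units of each adjacent end. Let $n_Y=1$ if $p\in Y$, and let $n_Y=0$ otherwise. Integrating (\ref{eq:bochner}) over $Y_r$ gives
\begin{equation}\label{eq:GB}
|\chi(Y)|=v_Y+n_Y+\sum_{e\text{ on }Y}a_e,\qquad\text{where }\ v_Y=\lim_{r\to\infty}\lim_{n\to\infty}\frac1{2\pi}\int_{Y_r}J\,dA .
\end{equation}

\begin{lem}\label{lem:collapse}
The following hold.
\begin{enumerate}
\item There is at most one collapsed piece $Z$. It has $\chi(Z)=-1$, the point $p$ lies in $Z$ or in an adjacent neck, and $|df|\to0$ uniformly on each $Z_r$.
\item Every exponent is nonnegative.
\item If a neck joins $Z$ to a large piece, then its exponent at the large piece is $0$, and $m_Z\geq c_\eta|t|^\eta$ for every $\eta>0$.
\item If $p$ lies in a neck whose end $|z|=1$ has exponent $1$, then $|z_p|\geq c_\eta|t|^\eta$ for every $\eta>0$.
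\end{enumerate}
\end{lem}

\begin{proof}
Since $H$ is bounded, (\ref{eq:neck}) shows that exponents at large pieces are nonnegative. If $Y$ is collapsed, then $H\to0$ on each $Y_r$, so $v_Y=-\lim_r\lim_n\frac1{2\pi}\int_{Y_r}L\leq0$. Sum (\ref{eq:GB}) over the collapsed pieces and apply (\ref{eq:sum}) to get
\[
\sum_{Y\text{ collapsed}}|\chi(Y)|=\sum_{Y\text{ collapsed}}v_Y+n_0-\sum a_e .
\]
Here $n_0=1$ if $p$ lies in a collapsed piece or a neck adjacent to one, and $n_0=0$ otherwise. The last sum is over the ends on large pieces whose opposite ends are on collapsed pieces. The right side is at most $1$. If there is a collapsed piece, then the left side is at least $1$, so equality holds term by term. This gives the exponent in (3), and with Lemma \ref{lem:local}(1) it gives (1). The bound on $m_Z$ is (\ref{eq:neck}) for the large piece, evaluated at the far end of the neck.

By (\ref{eq:sum}), it only remains to check (2) for a neck joining $Z$ to itself. A negative exponent would make $\sqrt H/m_Z$ unbounded at the opposite end, which is impossible.

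In (4), let $Y$ and $Y'$ be the pieces at $|z|=1$ and $|w|=1$. By (3), either $Y'$ is large or $Y'=Y$, so $m_Y\leq Cm_{Y'}$. The exponent at $Y'$ is $0$. Evaluating the corresponding estimate (\ref{eq:neck}) at $|z|=1$ gives $m_Y\geq c_\eta m_{Y'}|t|^\eta/|z_p|$, and (4) follows.
\end{proof}

We say that the sequence {\em collapses a handle} if the collapsed piece is a one-holed torus, or is a pair of pants joined to itself by a neck. Otherwise, a collapsed piece is a pair of pants joined to large pieces by three distinct necks.

\head{Lower bounds for the gradient.} Our first bound uses the Teichm\"uller norm.

\begin{lem}\label{lem:L1}
If $\int_{X_n}|\Phi|\to0$, then $\Lam(X_n)\to0$.
\end{lem}

\begin{proof}
If $Y$ is large, then $L=|\Phi|^2/H$ is bounded and tends to $0$ in measure on $Y_r$. If $Y$ is collapsed, then $L\to0$ on $Y_r$ by Lemma \ref{lem:collapse}. On the rest of the surface we use $L\leq|\Phi|+|J|$ and Lemma \ref{lem:local}(2). Thus $\limsup\Lam(X_n)\leq Cr^{-1/2}$ for every $r$.
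\end{proof}

The second bound is our main estimate.

\begin{lem}\label{lem:grad}
If the sequence does not collapse a handle, then $\sqrt{\Lam}\leq C\|d\Lam\|$ along the sequence.
\end{lem}

\begin{proof}
Let $N=\|\Phi\|$. We claim that $|\Phi|\leq CNm_Y$ on each piece $Y$. This is clear if $Y$ is large. If $Y$ is collapsed, then it is a pair of pants with neck parameters $t_1,t_2,t_3$. A quadratic differential on the sphere with at most three poles, all simple, is zero. Hence the differentials of the coordinates of the chart vanish on $Y$ when $t_1=t_2=t_3=0$. This gives $|\Phi|\leq CN\max|t_i|$ on $Y$, and the claim follows from Lemma \ref{lem:collapse}(3).

By (\ref{eq:zero}), the claim improves to $|\Phi|\leq CNm_Y\varrho$. Therefore $\sqrt L=|\Phi|/\sqrt H\leq CN$ on the pieces. It is now enough to find $\delta>0$ such that
\begin{equation}\label{eq:decay}
\sqrt L\leq CN\big(|z|^\delta+|w|^\delta\big)
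\end{equation}
on each neck. Let $e,e'$ be the ends of the neck and $Y,Y'$ the adjacent pieces, and write $\Phi$ as in (\ref{eq:laurent}). By Cauchy's formula on $|z|=2$, the function $F$ and its first two derivatives are $O(Nm_Y)$ on the unit disk. The same holds for $G$ with $m_{Y'}$ in place of $m_Y$. Also $|\kappa|\leq CN|t|$.

If $p$ is not in the neck, then both exponents are $0$. At least one of $Y,Y'$ is large, and $|t|\leq\min(|z|,|w|)$, so $|\Phi|\leq CN(m_Y|z|+m_{Y'}|w|)$. Dividing each term by the lower bound (\ref{eq:neck}) from its own end gives (\ref{eq:decay}).

If $p$ is in the neck, then (\ref{eq:zero}) allows us to write
\[
F(z)+G(w)+\kappa=(z-z_p)P(z)+(w-w_p)Q(w),
\]
where $P(z)=(F(z)-F(z_p))/(z-z_p)$ and $Q$ is defined similarly from $G$. Both $P$ and $P'$ are $O(Nm_Y)$. By (\ref{eq:neck}),
\begin{equation}\label{eq:P}
\frac{|(z-z_p)P(z)|}{\sqrt H}\leq C_\eta\frac{|P(z)|}{m_Y}\,|z|^{1-a_e-\eta}.
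\end{equation}
If $a_e<1$, this is at most $CN|z|^\delta$ for small $\eta$ and $\delta$. If $a_e=1$, then Lemma \ref{lem:collapse}(3) and (4) give
\[
|P(0)|=\frac{|F(z_p)|}{|z_p|}=\frac{|G(w_p)+\kappa|}{|z_p|}\leq CN\frac{|t|}{|z_p|^2}\leq CNm_Y|t|^{1/2}.
\]
Thus $|P(z)|\leq CNm_Y|z|^{1/2}$ on the neck, and (\ref{eq:P}) is again at most $CN|z|^\delta$. The term involving $Q$ is symmetric, so (\ref{eq:decay}) holds.
\end{proof}

\section{Curves with non-hyperbolic holonomy}\label{sec:curves}

Only non-hyperbolic curves can be pinched at finite energy. We show that two such curves almost always intersect, and that a short one can be lengthened without changing $\Lam$ to first order.

\head{Handles.} A {\em handle} is a one-holed torus $Z\subset S$. Let $\tr(Z)$ be the trace in $\SL(2,\R)$ of the commutator of the images of a pair of generators of $\pi_1(Z)$. We recall three facts from \cite{Gol2}. If $\tr(Z)<2$, then every nonseparating curve in $Z$ is hyperbolic. If $\tr(Z)\leq-2$, then $\rho$ is discrete and faithful on $\pi_1(Z)$. If $\tr(Z)=2$, then $\rho$ is reducible over $\mathbb C$ on $\pi_1(Z)$. Let $\cN$ be the set of curves that bound a handle with $\tr(Z)\geq2$.

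The universal cover of $\PSL(2,\R)$ acts on $\R$, with center generated by $\zeta(x)=x+1$. We orient $\R$ so that the surface relator lifts to $\zeta^{2g-3}$. By \cite{Woo} and \cite{EHN}, every product $P$ of $h\geq1$ commutators satisfies
\begin{equation}\label{eq:wood}
\min_x\,(P(x)-x)<2h-1 .
\end{equation}
In particular, a commutator has translation number in $[-1,1]$. When $\tr(Z)\geq2$ this number is an even integer, so the lifted commutator has a fixed point and moves every point by less than $1$.

\begin{lem}\label{lem:disjoint}
Distinct curves in $\cN$ intersect. If two distinct non-hyperbolic curves are disjoint, then one of them, $\beta$, bounds a handle $Z$ containing the other one, $\gamma$. In that case $\beta\in\cN$, the element $\rho(\beta)$ is parabolic, $\rho(\pi_1(Z))$ fixes a point of $\partial\HH$, and $\rho$ is discrete and faithful on $\pi_1(S\setminus Z)$.
\end{lem}

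\begin{proof}
If two distinct curves in $\cN$ are disjoint, then $g\geq3$ and their handles are disjoint. The remaining $g-2$ commutators then have a product $P$ with $P(x)-x>2g-5$ for all $x$, contradicting (\ref{eq:wood}).

Now cut $S$ along two disjoint non-hyperbolic curves. A non-hyperbolic element has a lift $b$ with $0\leq b(x)-x\leq1$ for all $x$, and $\zeta b^{-1}$ satisfies the same inequalities. Use $b$ and $\zeta b^{-1}$ on the two sides of each curve. On a complementary component $\Sigma$ of genus $h$ with $m$ boundary curves, the relator lifts to $Pb_1\cdots b_m=\zeta^{e(\Sigma)}$, where $P$ is a product of $h$ commutators. Additivity of the Euler number gives $\sum e(\Sigma)=(2g-3)+2$. If $h\geq1$, then (\ref{eq:wood}) gives $e(\Sigma)\leq2h-2+m=|\chi(\Sigma)|$. Since $\sum|\chi(\Sigma)|=2g-2$, some component is planar.

If this component has four boundary curves, then $g=2$ and the two curves lie in complementary handles of trace at least $2$. The two lifted commutators have translation number $0$ and product $\zeta$, which is impossible.

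Thus the component is a pair of pants, and $\beta$ bounds a handle $Z$ containing $\gamma$. Since neither curve is hyperbolic, $\tr(Z)=2$. The product of commutators for $S\setminus Z$ has translation number $2g-3=|\chi(S\setminus Z)|$. By (\ref{eq:wood}) it is not central, so $\rho(\beta)$ is parabolic. The reducible nonabelian group $\rho(\pi_1(Z))$ then fixes a point of $\partial\HH$. Finally, $\rho$ has maximal Toledo invariant on $S\setminus Z$, so it is the holonomy of a complete hyperbolic metric there \cite{Gol1}, \cite{BIW}.
\end{proof}

We call a curve $\beta$ as in Lemma \ref{lem:disjoint} {\em exceptional}, and we call $\gamma$ its {\em partner}. All other non-hyperbolic curves, including partners, are {\em ordinary}. In the exceptional case, $\pi_1(Z)$ acts on the upper half-plane by affine maps. The logarithm of the multiplier is a nonzero homomorphism $\mu:\pi_1(Z)\to\R$ with $\mu(\gamma)=0$, so its image is $\mu_0\Z$ for some $\mu_0>0$. Every other nonseparating curve in $Z$ therefore has translation length at least $\mu_0$. In particular, the partner is unique.

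\head{Schiffer variations.} Evaluation of quadratic differentials at $p$ defines a complex line in the tangent space of $\cT$. By (\ref{eq:zero}), this line lies in the kernel of $d\Lam$.

\begin{lem}\label{lem:schiffer}
There are $a>0$ and $B_1\geq B_0$ with the following property. If $\Lam(X)\leq a$ and $\gamma$ is an ordinary curve with $D_\gamma(X)\geq B_1$, then there is a tangent vector $W$ at $X$ with
\[
d\Lam(W)=0,\qquad dD_\gamma(W)=1,\qquad\|W\|\leq1 .
\]
\end{lem}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples as in Section \ref{sec:degen}, with $\Lam\to0$, for which the ordinary curve $\gamma=\gamma_n$ is the core of a fixed neck. Let $\varphi$ be the quadratic differential corresponding to $dt_\gamma/t_\gamma$. We will show that
\begin{equation}\label{eq:ratio}
\varphi(p)\neq0\quad\text{and}\quad\sup_{\|\psi\|\leq1}\left|\frac{\psi(p)}{\varphi(p)}\right|\to0 .
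\end{equation}
By (D1), the quadratic differential $\varphi_1$ representing $dD_\gamma$ is a fixed nonzero multiple of $\varphi$ plus a bounded covector. Given (\ref{eq:ratio}), the vector $W$ defined by $\psi\mapsto\operatorname{Re}(\psi(p)/\varphi_1(p))$ has the required properties for large $n$, a contradiction. Below, $\psi$ denotes any covector with $\|\psi\|\leq1$.

If $p$ lies in the neck of $\gamma$, then $|\varphi(p)|$ tends to a positive constant, while $|\psi(p)|\leq C(|z_p|+|w_p|)\to0$. So we assume that $p$ is not in this neck. Both of its exponents are then $0$.

Suppose both ends of the neck are on large pieces. At each end, after composing with isometries, $f$ converges to a holomorphic map, and $g_H$ converges to a hyperbolic metric on a punctured disk. An isolated singularity of a hyperbolic metric is a cone point or a cusp \cite{Hei}, and exponent $0$ forces a cusp. The two ends induce opposite orientations on $\gamma$. Thus $\rho(\gamma)$ has conjugates tending to $x\mapsto x+1$, and also conjugates tending to $x\mapsto x-1$. For a noncentral matrix $(m_{ij})\in\SL(2,\R)$ with trace in $(0,2]$, the number $m_{12}-m_{21}$ is nonzero, so its sign is a conjugacy invariant. The two limits have opposite signs. Hence $\rho(\gamma)$ is hyperbolic for large $n$, a contradiction.

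The neck of $\gamma$ is therefore adjacent to the collapsed piece $Z$, and $p$ lies in $Z$ or in another adjacent neck. We will need one observation. Let $\sigma$ be a fixed loop in $Z_r$ that stays away from $p$, and suppose that $\rho(\sigma)$ is hyperbolic. Then
\begin{equation}\label{eq:hol}
\text{the holonomy of $g_H$ along $\sigma$ tends to the identity.}
\end{equation}
Indeed, normalize $f$ to send the basepoint to a fixed point of $\HH$. The length of $f(\sigma)$ tends to $0$, so any limit of $\rho(\sigma)$ is a rotation. This rotation is trivial, because being elliptic is an open condition. Since the connection of $g_H$ is pulled back from $\HH$, (\ref{eq:hol}) follows. There are now three cases.

\head{Case 1.} Suppose $Z$ is a one-holed torus, so that $p\in Z$. By Lemma \ref{lem:local}(3) and (\ref{eq:bochner}), the metrics $m_Z^{-2}g_H$ converge to a flat metric on a once-punctured torus, with one cone point of angle $4\pi$. Since $\gamma$ is ordinary, the nonseparating curves in $Z$ are hyperbolic. By (\ref{eq:hol}), the limit metric has trivial holonomy, so it equals $|\alpha|^2$ for a holomorphic $1$-form $\alpha$ on the punctured torus. By (\ref{eq:neck}), $\alpha$ has a simple pole at the puncture. This contradicts the residue theorem.

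\head{Case 2.} Suppose $Z$ is a pair of pants meeting the neck of $\gamma$ once. On the limiting sphere, $\varphi$ has a double pole at one puncture and at most simple poles at the other two. Since its degree is $-4$, both simple poles are present and there are no zeros. On the other hand, $\psi\to0$ uniformly on $Z$, since any limit has at most three simple poles. This proves (\ref{eq:ratio}) if $p\in Z$.

Suppose $p$ lies in another adjacent neck, with core $\delta$ and parameter $t$. This neck has an end on $Z$ with exponent $1$. If its other end is on a large piece, this follows from Lemma \ref{lem:collapse}(3). If both ends are on $Z$, then $\delta$ is hyperbolic because $\gamma$ is ordinary. By (\ref{eq:hol}) the two exponents are then integers, and they are nonnegative with sum $1$. Let $|z|=1$ be the end with exponent $1$. By Lemma \ref{lem:collapse}(4),
\begin{equation}\label{eq:wp}
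|t|\leq|w_p|=o(|z_p|^2).
\end{equation}
In the expansion (\ref{eq:laurent}) of $\varphi$, the coefficient $F'(0)$ has a nonzero limit. For $\psi$, the function $F$ tends to $0$. In both cases $G(w_p)+\kappa=O(|w_p|)$. Hence $|\varphi(p)|\geq c|z_p|$ and $|\psi(p)|=o(|z_p|)$.

\head{Case 3.} Suppose $Z$ is a pair of pants joined to itself by the neck of $\gamma$. Choose a coordinate $x$ on the limiting sphere with the two punctures of $\gamma$ at $0$ and $\infty$. The limit of $\varphi$ has double poles with equal leading coefficients at these points, and at most a simple pole at the third puncture. It is therefore a nonzero multiple of $(dx/x)^2$. Again $\psi\to0$ on $Z$, so (\ref{eq:ratio}) holds if $p\in Z$.

Otherwise $p$ lies in the third neck, whose end on $Z$ has exponent $1$, and (\ref{eq:wp}) holds. When the parameter $t$ of this neck is $0$, the neck cuts off a curve of genus $1$, and a quadratic differential on such a curve cannot have a single simple pole. Thus $F'(0)=O(t)$ for both $\varphi$ and $\psi$. For $\varphi$, the coefficient $F''(0)$ has a nonzero limit. Hence $|\varphi(p)|\geq c|z_p|^2$ and $|\psi(p)|=o(|z_p|^2)$, which proves (\ref{eq:ratio}).
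\end{proof}

\section{Exceptional curves}\label{sec:exc}

An exceptional curve and its partner can be short at the same time, and a Schiffer variation need not lengthen both. In this section, we decrease $\Lam$ by twisting or shortening the neck of the exceptional curve instead.

\begin{lem}\label{lem:exc}
Let $\beta$ be an exceptional curve with partner $\gamma$, and fix $B\geq B_0$. The following holds for all sufficiently large $B'$. If $\Lam(X)\leq a$, $D_\gamma(X)\leq B$ and $D_\beta(X)=B'$, then there is a tangent vector $v$ at $X$ with
\[
\|v\|\leq1,\qquad d\Lam(v)\leq-e^{-B'},\qquad dD_\beta(v)<0,
\]
and with $dD_\gamma(v)<0$ if $D_\gamma(X)=B$.
\end{lem}

\begin{proof}
Take a sequence of counterexamples with $D_\beta\to\infty$, as in Section \ref{sec:degen}. The curve $\gamma$ has bounded depth, and the other nonseparating curves in the handle $Z$ have translation length at least $\mu_0$. So $Z$ is a single piece. Use coordinates $0\leq s\leq T$ and $\theta$ on the neck of $\beta$, with $s=0$ on $Z$.

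Let $v_{\rm len}=\partial/\partial T$ and $v_{\rm tw}=\partial/\partial\arg t$ be the vectors that lengthen and twist this neck. Both have norm $O(e^{-T})$. The first variation formula gives
\[
dE(v_{\rm len})=\frac12\int\big(|f_\theta|^2-|f_s|^2\big)\,d\theta,\qquad dE(v_{\rm tw})=\pm\int\langle f_s,f_\theta\rangle\,d\theta ,
\]
where the integrals are over any circle of the neck. We claim that for large $n$,
\begin{equation}\label{eq:alt}
dE(v_{\rm len})\geq e^{-T/8}\qquad\text{or}\qquad|dE(v_{\rm tw})|\geq e^{-T/8}.
\end{equation}

Assume this for now. Let $v_1=-v_{\rm len}$ in the first case, and let $v_1=\pm v_{\rm tw}-e^{-T/4}v_{\rm len}$ in the second, with the sign that decreases $E$. By (D1),
\[
dE(v_1)\leq-\tfrac12e^{-T/8},\qquad dD_\beta(v_1)\leq-\tfrac12e^{-T/4},\qquad dD_\gamma(v_1)=O(e^{-T}).
\]
If $D_\gamma<B$, let $v=v_1$. If $D_\gamma=B$, then by (D3) there is a smooth vector field $v_0$ near the center of the chart, tangent to the boundary divisors, with $dD_\gamma(v_0)=-1$. Both $dD_\beta$ and $\Phi$ are bounded as logarithmic covectors, so $dD_\beta(v_0)$ and $dE(v_0)$ are bounded. In this case let $v=v_1+e^{-T/2}v_0$. Since $D_\beta=T+O(1)$, the vector $v$ has the required properties for large $n$, a contradiction. It remains to prove (\ref{eq:alt}).

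\head{Step 1.} We first normalize $f$. Write $f=(x,y)$ in the upper half-plane, where $\rho(\pi_1(Z))$ fixes $\infty$. Choose generators $A_1,A_2$ of $\pi_1(Z)$ of bounded length, whose commutator is the circle $s=0$. The numbers $\mu(A_i)$ are bounded, and we may assume $|\mu(A_1)|\geq\mu_0$. Conjugate by an affine map of $x$, possibly reversing orientation, so that $\rho(A_1)$ fixes $0$ and $x-\theta$ is periodic on the chosen lift of the neck. Then $\rho(A_1)$ and $\rho(A_2)$ range over a finite set.

Let $\Omega$ be a fundamental domain for $Z$ of bounded diameter, adjacent to the rectangle $[0,T]\times[0,2\pi]$. There is a function $x'$ on the universal cover of $Z_T$, with the same affine equivariance as $x$, such that $x'=\theta$ on the rectangle and $|dx'|\leq C$ on $\Omega$.

Since $|df|\leq C$, loops of bounded length have bounded displacement. Applied to $\beta$, this gives $y\geq c$ on $\Omega$ and on the rectangle. Applied to $A_1$, it gives $|x|\leq Cy$ on $\Omega$. The piece at $s=T$ contains a loop of bounded length that does not commute with $\beta$. As $\rho$ is discrete and faithful on $\pi_1(S\setminus Z)$, Shimizu's lemma shows that this loop moves points at height $y$ to height at most $4\pi^2/y$. Hence $y\leq C$ at $s=T$. By the energy bound and Cauchy--Schwarz, $\log y$ varies by at most $C\sqrt T$ along the neck. Using $|x_s|\leq Cy$, we conclude that
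\begin{equation}\label{eq:crude}
c\leq y\leq e^{C\sqrt T},\qquad|x|\leq e^{C\sqrt T}
\end{equation}
on $\Omega$ and on the rectangle.

\head{Step 2.} Next we show that $f$ is nearly rotationally symmetric. With $q=\log y$, the harmonic map equations are
\[
\operatorname{div}(y^{-2}\nabla x)=0,\qquad\Delta q=-y^{-2}|\nabla x|^2 .
\]
Let $\bar q(s)$ be the mean of $q$ on a circle, and let $\bar y=e^{\bar q}$. By the first equation, the mean $j$ of $x_s/y^2$ does not depend on $s$. By the second,
\begin{equation}\label{eq:flux}
-2\pi\bar q\,'(s)=\int_{Z_s}y^{-2}|\nabla x|^2 ,
\end{equation}
so $\bar y$ is decreasing.

Since $\partial_x$ is a Killing field, $\xi=f_\theta-\partial_x$ is a Jacobi field along $f$ on the neck. In the frame $(y\partial_x,y\partial_y)$, its components are $\xi_1=(x_\theta-1)/y$ and $\xi_2=q_\theta$. Both $y\xi_1$ and $\xi_2$ have mean zero on circles. By (\ref{eq:jacobi}) and the mean value inequality, $|f_\theta|^2\leq C/r$ for $r\leq s\leq T-r$. If $r$ is a large constant, then on these circles $y/\bar y$ is close to $1$ and the frame is almost parallel. The Poincar\'e inequality gives $\int|\nabla_\theta\xi|^2d\theta\geq\frac12\int|\xi|^2d\theta$. Since $\Delta|\xi|^2\geq2|\nabla\xi|^2$, the function $\Theta(s)=\int|\xi|^2d\theta$ satisfies $\Theta''\geq\Theta$ there. Thus $\Theta\leq C(e^{-s}+e^{s-T})$.

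Let $s_0=T^{2/3}$ and $\eps=e^{-s_0/2}$. By interior estimates, $\xi$ and its first derivatives are $O(\eps)$ for $s_0\leq s\leq T-s_0$. The $\theta$-derivatives of $q$, $q_s$ and $x_s/y$ are $\xi_2$, $\partial_s\xi_2$ and $\partial_s\xi_1+q_s\xi_1-(x_s/y)\xi_2$. In this range, we therefore have
\begin{equation}\label{eq:sym}
q_s=\bar q\,',\qquad x_s/y=j\bar y,\qquad|f_\theta|^2=\bar y^{-2},\qquad\langle f_s,f_\theta\rangle=j,
\end{equation}
each up to an error $O(\eps)$.

\head{Step 3.} Suppose that (\ref{eq:alt}) fails. Call a quantity negligible if it is $O(\eps e^{C\sqrt T})$ for some $C$. By (\ref{eq:crude}), negligible quantities are $o(\bar y^{-2})$. By (\ref{eq:sym}), the bound on $dE(v_{\rm tw})$ shows that $j$ and $x_s/y$ are negligible on $[s_0,T-s_0]$. The bound on $dE(v_{\rm len})$ then gives $(\bar q\,')^2\geq\frac14\bar y^{-2}$ on this interval. Since $\bar y$ is decreasing, this means $\bar y'\leq-\frac12$. Hence
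\begin{equation}\label{eq:lower}
\bar y(s_0)\geq T/4,\qquad-\bar q\,'(s_0)\geq\frac1{2\bar y(s_0)} .
\end{equation}

Let $I$ and $I'$ be the integrals of $y^{-2}|\nabla x|^2$ and $y^{-2}|\nabla x'|^2$ over $Z_{s_0}$. The vector field $(x-x')y^{-2}\nabla x$ descends to $Z_{s_0}$, so
\[
\int_{Z_{s_0}}y^{-2}\langle\nabla x,\nabla(x-x')\rangle=\int_{s=s_0}(x-\theta)\,\frac{x_s}{y^2}\,d\theta .
\]
The right side is negligible by (\ref{eq:crude}). By Cauchy--Schwarz, $I\leq I'$ up to a negligible error. Since $\bar y$ is decreasing, $I'\leq Cs_0\,\bar y(s_0)^{-2}$. Now (\ref{eq:flux}) and the second inequality in (\ref{eq:lower}) give $\bar y(s_0)\leq CT^{2/3}$. This contradicts the first inequality in (\ref{eq:lower}).
\end{proof}

\section{Contractibility of the fibers of the holonomy map}\label{sec:flow}

We combine the preceding results to construct a convergent flow, and then prove the statements from the introduction.

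\head{Setup for proving Theorem \ref{thm:disk}.} Let $a$ and $B_1$ be as in Lemma \ref{lem:schiffer}, and fix $B\geq B_1$. For each ordinary curve $\gamma$, let $B_\gamma=B$. For each exceptional curve $\beta$, choose $B_\beta>B+2$ large enough to serve as $B'$ in Lemma \ref{lem:exc}. Define
\begin{align*}
\cD&=\{X\in\cT:\Lam(X)\leq a,\ D_\gamma(X)\leq B_\gamma\text{ for all non-hyperbolic }\gamma\},\\
\cD_0&=\{X\in\cD:D_\beta(X)\leq B+2\text{ for all }\beta\in\cN\},\\
\cD_\beta&=\{X\in\cD:D_\beta(X)\geq B+1\}\qquad(\beta\in\cN).
\end{align*}
The closed sets $\cD_0$ and $\cD_\beta$ form a locally finite cover of $\cD$. By Lemma \ref{lem:disjoint}, every curve in $\cN$ other than $\beta$ has depth $0$ on $\cD_\beta$. Each individual curve has bounded depth on $\cD$, by the energy bound if it is hyperbolic and by definition otherwise.

\begin{lem}\label{lem:regions}
On each of the sets $\cD_0$ and $\cD_\beta$, we have $\sqrt\Lam\leq C\|d\Lam\|$ with a constant depending on the set.
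\end{lem}

\begin{proof}
By Lemma \ref{lem:grad} and the compactness of $\Mbar$, it is enough to show that no sequence in one of these sets collapses a handle. Suppose that the handles $Z_n$ are collapsed. The depths of their boundaries tend to infinity. Ordinary curves and curves in $\cN$ have uniformly bounded depth on our set. So for large $n$ the boundary of $Z_n$ is hyperbolic and not in $\cN$, which means that $\tr(Z_n)<-2$. Then $\rho$ is discrete and faithful on $\pi_1(Z_n)$. However, by Lemma \ref{lem:collapse}(1), the fundamental group of the collapsed piece is a nonabelian free group whose generators move a common point by $o(1)$. This contradicts the Margulis lemma.
\end{proof}

\begin{lem}\label{lem:field}
There is a smooth vector field $V$ near $\cD\setminus M$ such that the following hold on $\cD\setminus M$.
\begin{enumerate}
\item We have $d\Lam(V)=-\Lam$.
\item If $\gamma$ is non-hyperbolic and $D_\gamma=B_\gamma$, then $dD_\gamma(V)<0$.
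\item There are constants with $\|V\|\leq C_0\sqrt\Lam$ on $\cD_0$ and $\|V\|\leq C_\beta\sqrt\Lam$ on $\cD_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $X\in\cD\setminus M$, and call a non-hyperbolic curve $\gamma$ active if $D_\gamma(X)=B_\gamma$. We first find a vector $v$ at $X$ with $d\Lam(v)\leq-2\Lam$ that satisfies (2) and (3).

If no curve is active, take the multiple $v_1$ of the gradient of $\Lam$ with $d\Lam(v_1)=-2\Lam$, and apply Lemma \ref{lem:regions}. If the only active curve is an ordinary curve $\gamma$, take
\[
v=v_1-(1+\|dD_\gamma\|)\,\|v_1\|\,W,
\]
with $W$ as in Lemma \ref{lem:schiffer}. By (D2), this increases the norm by a factor bounded in terms of $B$. In any other case, Lemma \ref{lem:disjoint} shows that the active curves are an exceptional curve $\beta$ and possibly its partner. Then $X\in\cD_\beta\setminus\cD_0$, and we multiply the vector from Lemma \ref{lem:exc} by $2e^{B_\beta}\Lam(X)$.

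Enlarge the constants so that $C_\beta\geq C_0$ and the norm bounds are strict. Then (2), (3) and the inequality $d\Lam(v)<-\Lam$ continue to hold near $X$ for any smooth extension of $v$. These conditions are convex, so we can patch the extensions with a partition of unity. Rescaling by a smooth function with values in $(0,1)$ gives (1).
\end{proof}

\begin{lem}\label{lem:retract}
There is a strong deformation retraction of $\cD$ onto $\cD\cap M$.
\end{lem}

\begin{proof}
Let $X(\tau)$ be a maximal forward trajectory of $V$ starting in $\cD\setminus M$. It remains in $\cD$, and $\Lam(X(\tau))=e^{-\tau}\Lam(X(0))$. By Lemma \ref{lem:field}(3), the part of the trajectory in $\cD_0$ has finite length, and so does the part in any single $\cD_\beta$.

To pass from $\{D_\beta\geq B+2\}$ to $\{D_\beta\leq B+1\}$ with $\beta\in\cN$, the trajectory must travel a definite distance inside $\cD_0$. By (D2), this distance does not depend on $\beta$. So there are only finitely many such passages in total. After the last one, the trajectory either remains in $\cD_0$, or eventually remains in a single $\cD_\beta$. In both cases it has finite length, and its image converges in $\Mbar$.

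If the limit were a nodal curve, the trajectory would eventually stay in one plumbing chart, and the depth of a fixed curve would tend to infinity. This is impossible in $\cD$. Hence $X(\tau)$ converges in $\cT$. If the trajectory ended at a finite time, its limit would lie in $\cD\setminus M$ and it could be extended. Thus it exists for all $\tau\geq0$ and converges to a point of $M$.

Extend the flow by fixing $\cD\cap M$. Near any point of this set, we have $\|V\|\leq C\sqrt\Lam$ for some $C$. A trajectory starting sufficiently close to that point therefore stays nearby, and has length at most $2C\sqrt{\Lam(X(0))}$. Together with continuous dependence on initial conditions in finite time, this shows that the flow extends continuously to $\cD\times[0,\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Let $\mathcal K\subset\cT$ be compact, and choose $A>\max(a,\max_{\mathcal K}\Lam)$. By Lemma \ref{lem:L1}, the Teichm\"uller norm of $d\Lam$ is bounded below on $\{a/2\leq\Lam\leq A+1\}$. A partition of unity then gives a smooth vector field supported in this set, bounded in the Teichm\"uller metric, along which $\Lam$ is nonincreasing and decreases at rate at least $1$ on $\{a\leq\Lam\leq A\}$. The Teichm\"uller metric is complete, so this field has a complete flow. The flow fixes $M$ and carries $\mathcal K$ to a compact subset of $\{\Lam\leq a\}$.

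All depths are uniformly bounded on this compact set, so it lies in $\cD$ when $B$ is large. By Lemma \ref{lem:retract}, we can deform $\mathcal K$ into $M$ while fixing $\mathcal K\cap M$. It follows that $M$ is nonempty and that $M\to\cT$ is a weak homotopy equivalence. Since $\cT$ is contractible, the Riemann surface $\cB(\rho)\cong M$ is connected and simply connected.

By simple connectivity, we can choose a lift of the branch point to $\widetilde S$ continuously over $\cB(\rho)$. Its developed position is a locally injective holomorphic map $\cB(\rho)\to\HH$. By the uniformization theorem and Liouville's theorem, $\cB(\rho)$ is biholomorphic to the disk.
\end{proof}

Corollary \ref{cor:genus2} is immediate.

\head{Invariant sets and stabilizers.} We finish with the remaining consequences.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
A surjective submersion whose fibers are all diffeomorphic to a Euclidean space is a locally trivial bundle \cite[Corollary 31]{Mei}. By Theorem \ref{thm:disk}, this applies to $\hol$.

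The rest follows the argument of \cite{CDF2}. Each fiber of $\hol$ is a single leaf. So the preimage in $\cB$ of a saturated subset of $\cM_{g,1}$ is $\hol^{-1}(U)$ for a unique $\Mod_g$-invariant set $U\subset\cX$, and every invariant set arises in this way. The maps $\cB\to\cX$ and $\cB\to\cM_{g,1}$ are continuous open surjections, so taking preimages commutes with taking closures. Sets of measure zero correspond by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
The stabilizer of $[\rho]$ acts on the disk $\cB(\rho)$ by biholomorphisms. This action is properly discontinuous, because $\cB(\rho)$ embeds equivariantly in $\cT$. Its kernel is therefore finite and its image is Fuchsian. Any finite group of automorphisms of the disk has a fixed point.
\end{proof}

\end{document}
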